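\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\omega^\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Pn}{\Pi^1_n(t)}
\newcommand{\Sn}{\Sigma^1_{n+1}(t)}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\pred}{pred}
\DeclareMathOperator{\spn}{span}

\title{Transfinite inductions producing $\Pi^1_n$ sets:\\ the exact hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
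Vidny\'anszky proved that under $V=L$ a transfinite induction given by a coanalytic rule with cofinally many choices can be made to produce a coanalytic set. We show that, for $\Pi^1_1(t)$ rules and outcomes, this holds over an uncountable set $B$ of parameters if and only if $B$ is a $\Sigma^1_2(t)$ subset of $L[t]$. This answers two of his questions. We also prove in ZFC, for every $n\geq 1$, that all such inductions can produce $\Pi^1_n(t)$ sets if and only if the reals have a $\Sigma^1_{n+1}(t)$-good well-ordering of type $\omega_1$. Both results come from a theorem on recursions of arbitrary length. As applications we obtain Hamel bases and ultrafilter bases of optimal complexity in the canonical models with finitely many Woodin cardinals, and under BPFA with $\omega_1=\omega_1^L$.
\end{abstract}

\section{Introduction}

A Hamel basis, a MAD family or a two-point set (a planar set with exactly two points on each line) is usually obtained by listing continuum many requirements and meeting them one after the other. Nothing in such a construction bounds the complexity of its outcome. Developing an idea of Erd\H os, Kunen and Mauldin \cite{EKM}, Miller \cite{Mil} showed that under $V=L$ all three objects can be made coanalytic. Vidny\'anszky \cite{Vid} turned the method into a general theorem. It has since been applied, under $V=L$, in topology \cite{Med}, fractal geometry \cite{Ric} and algebra \cite{Wang}.

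In this paper we find the exact hypotheses of that theorem. We also extend it to every projective level and to inductions longer than $\omega_1$.

\medskip
\textit{Notation.} A real is an element of $\om$, and $(\om)^{\leq\omega}$ is the set of sequences of reals of length at most $\omega$. For a relation $S$ we write $S_a=\{x:(a,x)\in S\}$.

\begin{definition}
Let $t$ be a real. A set $C\subset\om$ is \emph{$t$-cofinal} if for every real $y$ there is $x\in C$ with $y\in\Delta^1_1(x,t)$.
\end{definition}

A set that is cofinal in the Turing degrees, or in the hyperdegrees, is $t$-cofinal for every $t$. The next notion is from \cite{Vid}.

\begin{definition}\label{compat}
A \emph{rule} is a set $F\subset(\om)^{\leq\omega}\times\om\times\om$. A set $X\subset\om$ is \emph{compatible with $F$ over $B\subset\om$} if one can write $B=\{p_\alpha:\alpha<\omega_1\}$ and $X=\{x_\alpha:\alpha<\omega_1\}$, and find $A_\alpha\in(\om)^{\leq\omega}$, so that for all $\alpha<\omega_1$
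\[\ran A_\alpha=\{x_\beta:\beta<\alpha\}\quad\text{and}\quad x_\alpha\in F_{(A_\alpha,p_\alpha)}.\]
\end{definition}

Vidny\'anszky's main theorem \cite[Theorem 3.4]{Vid} states that if $V=L$, then every $\Pi^1_1(t)$ rule whose sections are cofinal in the hyperdegrees has a $\Pi^1_1(t)$ compatible set over $\om$. He deduced a version for Borel $B$, and showed that the conclusion implies that all reals are constructible. In \cite[Section 5.2]{Vid} he asked whether $B$ may be coanalytic, and whether it suffices that all reals be constructible. Both answers are positive, and the possible sets $B$ can be described completely.

\begin{theorem}\label{one}
Let $t$ be a real and let $B\subset\om$ be uncountable. The following are equivalent.
\begin{enumerate}
\item $B$ is $\Sigma^1_2(t)$ and $B\subset L[t]$.
\item If $F$ is a $\Pi^1_1(t)$ rule and $F_{(A,p)}$ is $t$-cofinal for all $A$ and all $p\in B$, then some $\Pi^1_1(t)$ set is compatible with $F$ over $B$.
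\item If $F$ is a $\Delta^1_1$ rule whose sections are cofinal in the Turing degrees, then some $\Sigma^1_2(t)$ set is compatible with $F$ over $B$.
\end{enumerate}
\end{theorem}

Merely replacing $V=L$ by $\om\subset L$ can also be done by applying absoluteness to the original theorem. Our argument is different. It does not reflect statements to levels of $L$, and for this reason it works throughout the projective hierarchy. Recall that a well-ordering of type $\omega_1$ is \emph{$\Sn$-good} if the relation ``$s$ enumerates the predecessors of $p$'' is $\Sn$. The following is a theorem of ZFC; no determinacy is assumed.

\begin{theorem}\label{all}
Let $n\geq1$ and let $t$ be a real. The following are equivalent.
\begin{enumerate}
\item $\om$ has a $\Sn$-good well-ordering of type $\omega_1$.
\item If $B$ is an uncountable $\Sn$ set, $F$ is a $\Pi^1_1(t)$ rule, and $F_{(A,p)}$ is $t$-cofinal for all $A$ and all $p\in B$, then some $\Pn$ set is compatible with $F$ over $B$.
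\item If $F$ is a $\Delta^1_1$ rule whose sections are cofinal in the Turing degrees, then some $\Sn$ set is compatible with $F$ over $\om$.
\end{enumerate}
Suppose that these hold and that one of the classes $\Pn$, $\Sigma^1_n(t)$ has the uniformization property. Then (2) holds for all rules in that class, and fails for some rule in the dual class.
\end{theorem}

We also show that at the coanalytic level cofinality cannot be replaced by a weaker notion of largeness, once rules may remember the earlier parameters (Theorem \ref{large}).

The positive parts of both theorems follow from our Main Theorem (Theorem \ref{main}), which concerns recursions along well-founded orders of any length. Its only set-theoretic hypothesis is $\Sn$-uniformization. This hypothesis is necessary, and for $n=1$ it is provable in ZFC. We single out one consequence, in which $M_k$ is the canonical inner model with $k$ Woodin cardinals and BPFA is the Bounded Proper Forcing Axiom.

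\begin{theorem}\label{models}
There are a two-point set, a Hamel basis and a tower generating an ultrafilter, all of which are
\begin{enumerate}
\item $\Pi^1_n$, in the model $M_{n-1}$;
\item $\boldsymbol\Pi^1_2$, if BPFA holds and $\omega_1=\omega_1^{L[r]}$ for some real $r$.
\end{enumerate}
The last two objects cannot be $\boldsymbol\Sigma^1_n$ in case (1), or $\boldsymbol\Sigma^1_2$ in case (2).
\end{theorem}

Several earlier results are close to ours. Chong and Yu \cite{CY} proved that a related $\Pi^1_1$ principle is equivalent to $\omega_1^L=\omega_1$. T\"ornquist \cite{Tor} turned a $\Sigma^1_2$ MAD family into a $\Pi^1_1$ one by coding unique witnesses into its members, and we use this idea. Fischer, Khomskii, Li and Millhouse \cite{FKLM} lifted his argument to higher levels for several particular families, and obtained $\boldsymbol\Pi^1_2$ examples in the model $L[U]$ with a measurable cardinal. Fischer, Schrittesser and Weinert \cite{FSW} constructed a $\boldsymbol\Pi^1_2$ MAD family under the hypothesis of Theorem \ref{models}(2). Their ``minimal local witnesses'' are infinite sequences in which each term certifies the minimality of the preceding ones. Lemma \ref{unique} is an abstract form of that device.

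Section 2 collects standard facts, and Section 3 proves the Main Theorem. In Section 4 we derive Theorems \ref{one} and \ref{all} and show that their hypotheses are sharp. Section 5 contains the applications and two problems.

\section{Preliminaries}

We follow the notation of \cite{Mos}. Finite tuples of reals and integers are coded by recursive bijections $\la\cdots\ra$, and $u\mapsto((u)_k)_{k\in\omega}$ is a recursive bijection of $\om$ with $(\om)^\omega$. The spaces $(\om)^{\leq\omega}$, $\R^k$ and $\mathcal P(\omega)$ are identified with $\om$ by $\Delta^1_1$ bijections. These preserve hyperdegrees and the classes $\Sigma^1_k(t)$, $\Pi^1_k(t)$. We write $y\leq_h x$ for $y\in\Delta^1_1(x)$.

A set $S^*\subset S$ \emph{uniformizes} $S$ if $S^*_a$ is a singleton whenever $S_a\neq\emptyset$. A class \emph{has uniformization} if each of its relations is uniformized by a member of the class. A set is \emph{thin} if it has no non-empty perfect subset.

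The following facts are classical. See \cite[Chapter 25]{Jech} and \cite{Mos} for (1)--(4), and \cite{Kec,Sacks} for (5).

\begin{theorem}\label{facts}
Let $t$ be a real.
\begin{enumerate}
\item (Novikov, Kond\^o, Addison) $\Pi^1_1(t)$ and $\Sigma^1_2(t)$ have uniformization, and $\Sigma^1_1(t)$ does not.
\item (Shoenfield) $\Sigma^1_2$ statements are absolute for transitive models of a suitable finite fragment of ZFC that contain all countable ordinals.
\item (G\"odel, Addison) The canonical well-ordering of $\om\cap L[t]$ has type at most $\omega_1$, and the relation ``$p\in L[t]$ and $s$ enumerates the predecessors of $p$'' is $\Sigma^1_2(t)$.
\item (Mansfield, Solovay) Every thin $\Sigma^1_2(t)$ set is contained in $L[t]$.
\item (Guaspari, Kechris, Sacks) If $x$ belongs to a thin $\Pi^1_1(t)$ set, then $x\in L_{\omega_1^{x,t}}[t]$. Every real in $L_{\omega_1^{x,t}}[t]$ is $\Delta^1_1(x,t)$. Here $\omega_1^{x,t}$ is the least ordinal not recursive in $\la x,t\ra$.
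\end{enumerate}
\end{theorem}

From now on $n\geq1$ and $t$ are fixed. We need a form of Kleene's theorem on restricted quantification.

\begin{lemma}\label{restricted}
Suppose that $1\leq m\leq n$ and $\Pi^1_m(t)$ has uniformization. Then the relation $y\in\Delta^1_m(x,t)$ is $\Pi^1_m(t)$. If $P$ is $\Pn$, then so is $(\exists y\in\Delta^1_m(x,t))\,P(x,y,a)$.
\end{lemma}

\begin{proof}
Take a $\Pi^1_m(t)$ subset of $\omega\times\om\times\omega\times\omega$ that is universal for the $\Pi^1_m(t)$ subsets of $\om\times\omega\times\omega$. Let $D\in\Pi^1_m(t)$ uniformize it in the last coordinate. A real is $\Delta^1_m(x,t)$ exactly when its graph is $\Pi^1_m(x,t)$. Hence
\[y\in\Delta^1_m(x,t)\iff\exists e\,\forall i\,D(e,x,i,y(i)).\]
The second relation in the statement is equivalent to
\[\exists e\Big[\forall i\,\exists j\,D(e,x,i,j)\land\forall y\Big(P(x,y,a)\lor\exists i\,\exists j\,\big(D(e,x,i,j)\land j\neq y(i)\big)\Big)\Big],\]
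which is $\Pn$.
\end{proof}

Fix a $\Sn$ set $W\subset\omega\times\omega\times\om$ that is universal for the $\Sn$ subsets of $\omega\times\om$. Put $W^e=\{a:W(e,e,a)\}$. Kleene's recursion theorem takes the following form.

\begin{lemma}\label{fix}
For every $\Sn$ set $G\subset\omega\times\om$ there is $e$ with $G_e=W^e$.
\end{lemma}

\begin{proof}
Choose $e$ such that $G(i,a)\iff W(e,i,a)$ for all $i,a$, and put $i=e$.
\end{proof}

Call $C$ \emph{$(m,t)$-cofinal} if every real is $\Delta^1_m(x,t)$ for some $x\in C$. Every $t$-cofinal set is $(m,t)$-cofinal. Removing a countable set $Z$ preserves this property. Indeed, given $y$, take $y'\notin\bigcup_{z\in Z}\Delta^1_m(z,t)$. Any $x$ with $\la y,y'\ra\in\Delta^1_m(x,t)$ lies outside $Z$.

\section{The main theorem}

We begin with two selection lemmas. The first provides unique $\Pn$ witnesses, even when $\Pn$ does not have uniformization.

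\begin{lemma}\label{unique}
Suppose that $\Sn$ has uniformization, and let $S\subset\om\times\om$ be $\Sn$. There are a $\Pn$ set $C\subset\om\times\om$ and a recursive map $\pi:\om\to\om$ such that
\begin{enumerate}
\item $C(a,u)$ implies $S(a,\pi(u))$;
\item if $S_a\neq\emptyset$, then $C_a$ is a singleton.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P\subset\omega\times\om\times\om$ be $\Pn$ and universal for the $\Pn$ subsets of $\om\times\om$. Let $Q\in\Sn$ uniformize $P$ in the last coordinate. By universality there are $i,j\in\omega$ such that
\begin{align*}
S(a,w)&\iff\exists v\,P(i,a,\la w,v\ra),\\
Q(e,a,v)&\iff\exists v'\,P(j,\la e,a,v\ra,v').
\end{align*}
Given $a$ and $u$, put
\[e_0=i,\qquad a_0=a,\qquad e_{k+1}=j,\qquad a_{k+1}=\la e_k,a_k,(u)_k\ra,\]
and define
\[C(a,u)\iff\forall k\,P(e_k,a_k,(u)_k).\]
The map $(k,a,u)\mapsto(e_k,a_k,(u)_k)$ is recursive, so $C$ is $\Pn$. Let $\pi(u)$ be the first coordinate of the pair coded by $(u)_0$. The clause for $k=0$ gives (1).

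Suppose that $C(a,u)$ holds. By the choice of $j$, the clause for $k+1$ implies $Q(e_k,a_k,(u)_k)$. Thus $(u)_k$ is determined by $e_k$ and $a_k$. As $a_k$ depends only on $a$ and $(u)_0,\dots,(u)_{k-1}$, induction on $k$ shows that $u$ is determined by $a$.

Finally, suppose that $S_a\neq\emptyset$, so that $P_{(e_0,a_0)}\neq\emptyset$. We define $u$ recursively. If $P_{(e_k,a_k)}\neq\emptyset$, let $(u)_k$ be the element of $Q_{(e_k,a_k)}$. The clause for $k$ holds because $Q\subset P$, and $P_{(e_{k+1},a_{k+1})}\neq\emptyset$ by the choice of $j$. The resulting $u$ belongs to $C_a$.
\end{proof}

The second lemma picks, from a cofinal set, a point that codes a given real.

\begin{definition}\label{tame}
Let $1\leq m\leq n$. A set $U\subset\om\times\om$ is \emph{$m$-tame} if one of the following holds:
\begin{enumerate}
\item[(a)] $U$ is $\Pi^1_m(t)$, and $\Pi^1_m(t)$ has uniformization;
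\item[(b)] $m=1$, and for some $k$ with $2\leq k\leq n$ the set $U$ is $\Sigma^1_k(t)$ and $\Sigma^1_k(t)$ has uniformization.
\end{enumerate}
\end{definition}

Every $\Pi^1_1(t)$ set is $1$-tame, and this is the case to keep in mind. Lemma \ref{restricted} applies to $m$ in both cases.

\begin{lemma}\label{select}
If $U$ is $m$-tame, then there is a $\Pn$ set $K\subset(\om)^3$ such that
\begin{enumerate}
\item $K(c,w,x)$ implies $c\in\Delta^1_m(x,t)$;
\item if $U_w$ is $(m,t)$-cofinal, then $K_{(c,w)}$ is a one-element subset of $U_w$ for every $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{restricted}, the relation $x\in U_w\land c\in\Delta^1_m(x,t)$ belongs to the class named in Definition \ref{tame}. Let $R(c,w,x)$ uniformize it in $x$ within that class. If $U_w$ is $(m,t)$-cofinal, then $R_{(c,w)}$ is a singleton for every $c$. In case (a) put $K=R$. In case (b) put
\[K(c,w,x)\iff c\in\Delta^1_1(x,t)\land\forall x'\,(R(c,w,x')\to x'=x).\qedhere\]
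\end{proof}

Next we describe the recursions. For well-orderings of $\om$ the following notion is that of \cite[5A]{Mos}.

\begin{definition}\label{good}
A \emph{good order} on $B\subset\om$ is a well-founded strict partial order $\prec$ on $B$ such that $B$ and $\prec$ are $\Sn$, and
\[\{(p,a):p\in B\land(\forall q\prec p)\,P(q,a)\}\]
is $\Sn$ whenever $P$ is. We write $\pred(p)=\{q:q\prec p\}$. For a set $E$ of pairs, $E\res p=\{(q,x)\in E:q\prec p\}$.
\end{definition}

The sets $\pred(p)$ may be uncountable.

\begin{lemma}\label{tuples}
If $\prec$ is good and $P$ is $\Sn$, then the relation
\[p\in B\land(\forall s\in\pred(p)^{<\omega})\,P(s,a)\]
is $\Sn$.
\end{lemma}

\begin{proof}
For finite sequences $s$, let $G(e,\la k,s,p,a\ra)$ hold if $p\in B$ and
\[\big(k=0\land P(s,a)\big)\lor\big(k>0\land(\forall q\prec p)\,\la k-1,s^\frown q,p,a\ra\in W^e\big).\]
Then $G$ is $\Sn$. Take $e$ with $G_e=W^e$. By induction on $k$, we have $\la k,s,p,a\ra\in W^e$ if and only if $p\in B$ and $P(s^\frown s',a)$ holds for all $s'\in\pred(p)^k$. So the required relation is $\forall k\,\la k,\emptyset,p,a\ra\in W^e$.
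\end{proof}

\begin{definition}
A \emph{condition} is a formula $\Theta(E,p,w)$ built from formulas $(q,x)\in E$ and from $\Sn$ relations by means of $\land$, $\lor$, quantifiers over $\omega$, existential quantifiers over reals, and the quantifiers $\forall q\prec p$ and $\forall s\in\pred(p)^{<\omega}$. The variable $p$ is never bound.

Let $U\subset\om\times\om$. A function $g$ from a $\prec$-downward closed subset of $B$ to $\om$ \emph{obeys} $(\Theta,U)$ if for every $p\in\dom g$ there is $w$ such that
\[\Theta(g\res p,p,w)\quad\text{and}\quad g(p)\in U_w.\]
\end{definition}

So at stage $p$ the condition inspects the earlier choices and names a set $U_w$ from which the next point is to be taken.

When $E$ is a function on $\pred(p)$, the statement ``$\varphi$ holds for all $x\in\ran E$'' is expressed by $(\forall q\prec p)\,\exists x\,((q,x)\in E\land\varphi)$. Finite tuples from $\ran E$ are handled in the same way. Therefore any statement built from $\Delta^1_2$ relations by connectives, number quantifiers, and quantifiers over elements or finite tuples of $\ran E$ can be expressed by a condition.

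\begin{theorem}[Main Theorem]\label{main}
Assume that $\Sn$ has uniformization. Let $\prec$ be a good order on $B$, let $\Theta$ be a condition, and let $U$ be $m$-tame. Suppose that
\begin{itemize}
\item[$(*)$] whenever $p\in B$ and $g:\pred(p)\to\om$ obeys $(\Theta,U)$, there is $w$ with $\Theta(g,p,w)$, and $U_w$ is $(m,t)$-cofinal for every such $w$.
\end{itemize}
Then there is $f:B\to\om$ obeying $(\Theta,U)$ whose graph and range are $\Pn$.

Conversely, if this conclusion holds for all such $B,\prec,\Theta,U$, then $\Sn$ has uniformization.
\end{theorem}

\begin{proof}
We regard $W^e$ as a set of pairs, and think of it as a guess at the graph of $f$. Put
\[S(\la e,p\ra,w)\iff p\in B\land\Theta(W^e\res p,p,w).\]
The relation $(q,x)\in W^e\res p$ is $\Sn$ in all four variables. By induction on the subformulas $\varphi$ of $\Theta$, using goodness and Lemma \ref{tuples}, each relation $p\in B\land\varphi$ is $\Sn$ after this substitution. Hence $S$ is $\Sn$.

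Take $C$ and $\pi$ for $S$ from Lemma \ref{unique}, and $K$ for $U$ from Lemma \ref{select}. Define
\[G(e,\la p,x\ra)\iff(\exists u\in\Delta^1_m(x,t))\,\big[C(\la e,p\ra,u)\land K(\la p,u\ra,\pi(u),x)\big].\]
By Lemma \ref{restricted}, $G$ is $\Pn$, and in particular $\Sn$. Lemma \ref{fix} gives $e$ with $G_e=W^e$. Call this set of pairs $E$. It is $\Pn$. If $p\notin B$, then $S_{\la e,p\ra}$ is empty, hence so are $C_{\la e,p\ra}$ and $E_p$.

\smallskip
\textit{Claim.} For every $p\in B$ the section $E_p$ has exactly one element $x$. Moreover, $p\in\Delta^1_m(x,t)$, and $x\in U_w$ for some $w$ with $\Theta(E\res p,p,w)$.
\smallskip

We argue by induction along $\prec$. Suppose that the claim holds for all $q\prec p$. Then $E\res p$ is a function on $\pred(p)$. Since $\prec$ is transitive, this function obeys $(\Theta,U)$. As $E=W^e$, assumption $(*)$ shows that $S_{\la e,p\ra}\neq\emptyset$. So $C_{\la e,p\ra}$ has exactly one element $u$, and $w=\pi(u)$ satisfies $\Theta(E\res p,p,w)$. By $(*)$ again, $U_w$ is $(m,t)$-cofinal. Therefore $K_{(\la p,u\ra,w)}=\{x\}$ for some $x\in U_w$ with $\la p,u\ra\in\Delta^1_m(x,t)$. Since $E=G_e$, the definition of $G$ gives $E_p=\{x\}$. This proves the claim.

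Thus $E$ is the graph of a function $f$ on $B$ that obeys $(\Theta,U)$. By the claim,
\[x\in\ran f\iff(\exists p\in\Delta^1_m(x,t))\,(p,x)\in E,\]
so $\ran f$ is $\Pn$ by Lemma \ref{restricted}.

For the converse, let $S\subset\om\times\om$ be any $\Sn$ set. Let $B=\{p:S_p\neq\emptyset\}$, with the empty order. Let $\Theta(E,p,w)$ be $S(p,w)$, and let $U_w=\{\la w,y\ra:y\in\om\}$. Then $(*)$ holds with $m=1$. If $f$ is as in the conclusion, then the $\Sn$ set $\{(p,w):\exists y\,f(p)=\la w,y\ra\}$ uniformizes $S$.
\end{proof}

\section{Generalizations and remarks}

We now return to inductions of length $\omega_1$. Part (1) of the next lemma shows that Definition \ref{good} agrees with the notion used in the Introduction. Parts (1) and (2) are standard and go back to Addison.

\begin{lemma}\label{orders}\
\begin{enumerate}
\item A well-ordering of $B$ of type at most $\omega_1$ is good if and only if
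\[I=\{(p,s)\in B\times(\om)^{\leq\omega}:\ran s=\pred(p)\}\]
is $\Sn$.
\item If $\om$ has a good well-ordering, of any type, then $\Sn$ has uniformization.
\item Let $B$ be $\Sn$. Suppose that $\om$ has a good well-ordering of type $\omega_1$, or that $n=1$ and $B\subset L[t]$. Then $B$ has a good well-ordering of type at most $\omega_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The relation $I(p,s)$ says that $p\in B$, every term of $s$ precedes $p$, and $(\forall q\prec p)\,q\in\ran s$. This is $\Sn$ if the order is good. Conversely, suppose that $I$ is $\Sn$. Then so are $B$ and $\prec$, and
\[p\in B\land(\forall q\prec p)\,P(q,a)\iff\exists s\,\big[I(p,s)\land(\forall k\in\dom s)\,P(s(k),a)\big].\]

(2) Let $S(a,w)\iff\exists v\,P(a,\la w,v\ra)$ with $P\in\Pn$. Then $S$ is uniformized by the $\Sn$ relation
\[\exists v\,\big[P(a,\la w,v\ra)\land(\forall z\prec\la w,v\ra)\,\lnot P(a,z)\big].\]

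(3) In the first case let $(D,<)$ be $\om$ with the given ordering. In the second let it be $\om\cap L[t]$ with the canonical ordering. Write $B=\{p:\exists v\,\la p,v\ra\in P\}$ with $P\in\Pn$. Every $p\in B$ is the first coordinate of an element of $P\cap D$; in the second case this is Shoenfield's theorem. Let $z(p)$ be the $<$-least such element, and put $q\prec p$ if $z(q)<z(p)$.

Then $I(p,s)$ holds if and only if $p\notin\ran s$ and there are $z=\la p,v\ra\in P\cap D$ and an enumeration $r$ of the $<$-predecessors of $z$ such that $\ran s$ is the set of first coordinates of the elements of $P\cap\ran r$. Both $P$ and its complement are $\Sn$, so $I$ is $\Sn$. Now apply (1).
\end{proof}

We may also let the rule see the earlier parameters. Say that $X$ is \emph{compatible with memory} if Definition \ref{compat} holds with $\ran A_\alpha=\{\la p_\beta,x_\beta\ra:\beta<\alpha\}$ instead. We view a rule as a subset of $\om\times\om$ by coding $(A,p)$ as one real.

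\begin{theorem}\label{short}
Assume that $\Sn$ has uniformization and that $B$ has a good well-ordering of type $\omega_1$. Let $F$ be an $m$-tame rule such that $F_{(A,p)}$ is $(m,t)$-cofinal for all $A$ and all $p\in B$. Then some $\Pn$ set is compatible with $F$ over $B$, with all enumerations one-to-one. The same holds for compatibility with memory.
\end{theorem}

\begin{proof}
For $H\in(\om)^{\leq\omega}$, read the terms of $H$ as pairs, and let $H'$ be the sequence of their second coordinates. We first treat compatibility with memory. Put
\[U_{\la H,p\ra}=F_{(H,p)}\setminus\ran H'.\]
Then $U$ is $m$-tame, and these sections are $(m,t)$-cofinal for $p\in B$.

Let $\Theta(E,p,w)$ say that $w=\la H,p\ra$ for a one-to-one sequence $H$ of elements of $E$ such that every $q\prec p$ is the first coordinate of a term of $H$. This is a condition. If $E$ is a function on $\pred(p)$, it says that $H$ enumerates $E$ without repetition. Since $\pred(p)$ is countable, $(*)$ holds.

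Let $f$ be given by the Main Theorem. List $B$ increasingly as $(p_\alpha)_{\alpha<\omega_1}$, and put $x_\alpha=f(p_\alpha)$. These points are distinct by the definition of $U$, and $X=\ran f$ is as required.

For ordinary compatibility, apply this to the rule $\{(H,p,x):(H',p,x)\in F\}$.
\end{proof}

The converse needs only one rule, a variant of the one used in \cite[Section 4]{Vid}:
\[F^0_{(A,p)}=\{\la A,p,y\ra:y\in\om\}.\]
It is $\Delta^1_1$, and its sections are cofinal in the Turing degrees.

\begin{proposition}\label{converse}
Suppose that a $\Sn$ set $X$ is compatible with $F^0$ over an uncountable set $B$. Then $B$ has a good well-ordering of type $\omega_1$, and in particular $B$ is $\Sn$. If $n=1$, then $B\subset L[t]$.
\end{proposition}

\begin{proof}
Write $x=\la A(x),p(x),y(x)\ra$ for every real $x$. Fix $p_\alpha,x_\alpha,A_\alpha$ as in Definition \ref{compat}, so that $A(x_\alpha)=A_\alpha$ and $p(x_\alpha)=p_\alpha$. Order $B$ by first occurrence in $(p_\alpha)_{\alpha<\omega_1}$. This ordering has type $\omega_1$, and
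\[I(q,s)\iff q\notin\ran s\land(\exists x\in X)\,\big[p(x)=q\land\ran s=\{p(x'):x'\in\ran A(x)\}\big].\]
So it is good by Lemma \ref{orders}(1).

The relation $R=\{(x,x'):x'\in\ran A(x)\}$ is Borel and has countable sections. The square $X^2$ is covered by $R$, $R^{-1}$ and the diagonal. If $X$ contained a Cantor set $Z$, these three sets would be meager in $Z^2$ by the Kuratowski--Ulam theorem, which is impossible. So $X$ is thin. If $n=1$, Theorem \ref{facts}(4) gives $X\subset L[t]$, and hence $B\subset L[t]$.
\end{proof}

Now we show that the class of rules cannot be replaced by its dual. The arguments adapt the classical proofs that a class and its dual cannot both have uniformization.

\begin{proposition}\label{dual}
Suppose that one of the classes $\Pn$, $\Sigma^1_n(t)$ has uniformization. Then the dual class contains a rule whose sections are cofinal in the Turing degrees and with which no $\boldsymbol\Pi^1_n$ set is compatible over $\om$.
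\end{proposition}

\begin{proof}
Let $T\subset\om\times\om$ be a $\Pi^1_n$ set whose sections are all the $\boldsymbol\Pi^1_n$ subsets of $\om$.

Suppose first that $\Pn$ has uniformization. Let $D\in\Pn$ uniformize $\{(p,y):\la p,y\ra\in T_p\}$, and put
\[F_{(A,p)}=\{\la p,y\ra:(p,y)\notin D\}.\]
This rule is $\Sigma^1_n(t)$. Each section omits at most one value of $y$, so it is cofinal in the Turing degrees. If $T_p$ is compatible with $F$, then it contains a point $\la p,y\ra$. So it contains such a point with $(p,y)\in D$. That point lies in no section of $F$, a contradiction.

Suppose next that $\Sigma^1_n(t)$ has uniformization. Let $i$ range over $\{0,1\}$, and let $D\in\Sigma^1_n(t)$ uniformize $\{(p,y,i):\la p,y,1-i\ra\notin T_p\}$ in the coordinate $i$. Put
\[F_{(A,p)}=\{\la p,y,i\ra:(p,y,i)\notin D\land\la p,y,1-i\ra\notin\ran A\}.\]
This rule is $\Pn$. For all but countably many $y$ the section contains $\la p,y,0\ra$ or $\la p,y,1\ra$, so it is cofinal in the Turing degrees. If $T_p$ is compatible with $F$, then it contains some $\la p,y,i\ra$ with $(p,y,i)\notin D$. It cannot also contain $\la p,y,1-i\ra$, since the later of the two points would violate the rule. So $i$ is the only value available to $D$ at $(p,y)$. Thus $(p,y,i)\in D$, a contradiction.
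\end{proof}

In particular, ZFC refutes the version of Vidny\'anszky's theorem for analytic rules. It also refutes the version with $\Pi^1_2$ in place of $\Pi^1_1$ throughout.

\begin{proof}[Proof of Theorems \ref{one} and \ref{all}]
In Theorem \ref{one} take $n=1$. Assume (1) of either theorem. Then $\Sn$ has uniformization, by Theorem \ref{facts}(1) or Lemma \ref{orders}(2). By Lemma \ref{orders}(3), the uncountable set $B$ has a good well-ordering of type $\omega_1$. So Theorem \ref{short} with $m=1$ gives (2). Clearly (2) implies (3), and (3) implies (1) by Proposition \ref{converse}.

For the last assertion of Theorem \ref{all}, apply Theorem \ref{short} with $m=n$ if $\Pn$ has uniformization. If $\Sigma^1_n(t)$ has uniformization, then $n\geq2$, and we apply it with $m=1$. The failure for the dual class is Proposition \ref{dual}.
\end{proof}

The two questions of \cite{Vid} were asked in the following boldface form.

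\begin{corollary}
Suppose that $\om\subset L[r]$ for some real $r$. Let $B$ be an uncountable $\boldsymbol\Sigma^1_2$ subset of a Polish space $Z$. Let $F\subset(\om)^{\leq\omega}\times Z\times\om$ be coanalytic, with $F_{(A,p)}$ cofinal in the hyperdegrees for all $A$ and all $p\in B$. Then some coanalytic set is compatible with $F$ over $B$.
\end{corollary}

\begin{proof}
After a Borel isomorphism we may assume that $Z=\om$. Apply Theorem \ref{one} with a real $t$ that computes $r$ and codes for $B$ and $F$.
\end{proof}

\begin{remark}
In \cite{FKLM}, \emph{$\boldsymbol\Pi^1_n$ functional projection} is the statement that every $\boldsymbol\Sigma^1_{n+1}$ set is the domain of a function with $\boldsymbol\Pi^1_n$ graph. It is shown there that a $\boldsymbol\Sigma^1_k$-good well-ordering of the reals of type $\omega_1$ implies this for $n\geq k+1$, and the model $L[U]$ is treated separately. Lemmas \ref{unique} and \ref{orders} give it for all $n\geq k-1$, where $k\geq2$.
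\end{remark}

It remains to examine the cofinality assumption. Consider any uniformly coanalytic family of sets as a candidate notion of ``large''. The next theorem says that if the method works for this notion, then all large sets were cofinal to begin with.

\begin{theorem}\label{large}
Assume that $\om\subset L[t]$, and let $G\subset\om\times\om$ be $\Pi^1_1(t)$. The following are equivalent.
\begin{enumerate}
\item Every $G_q$ is $t$-cofinal.
\item If $F$ is a $\Pi^1_1(t)$ rule and each section of $F$ contains all but countably many points of some $G_q$, then $F$ has a $\Pi^1_1(t)$ set that is compatible with memory over $\om$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{orders}(3) and Theorem \ref{short} show that (1) implies (2). Assume (2). For $p=\la q,y\ra$, let $F_{(H,p)}$ consist of those $x\in G_q$ that are not recursive in $\la H(i),H(j)\ra$ for any $i,j\in\dom H$. Let $X=\{x_\alpha:\alpha<\omega_1\}$ be given by (2), with parameters $p_\alpha$. The $x_\alpha$ are distinct, so $X\cap G_q$ is uncountable for every $q$.

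We claim that $X$ is thin. Otherwise there is a continuous injection $h:2^\omega\to X$. Both $h$ and its inverse are recursive in some real, say $p_\gamma$. Choose $a\in2^\omega$ such that neither $h(0^\frown a)$ nor $h(1^\frown a)$ lies in $\{x_\delta:\delta\leq\gamma\}$. In some order these two points are $x_\beta$ and $x_\alpha$, where $\gamma<\beta<\alpha$. Then $x_\alpha$ is recursive in $\la x_\beta,p_\gamma\ra$, which violates the rule.

By Theorem \ref{facts}(5), each $x\in X$ belongs to $L_{\omega_1^{x,t}}[t]$. Every $L_\xi[t]$ with $\xi<\omega_1$ is countable, so the ordinals $\omega_1^{x,t}$ with $x\in X\cap G_q$ are unbounded in $\omega_1$. Any real $y$ lies in some $L_\xi[t]$ with $\xi<\omega_1$. Choose $x\in X\cap G_q$ with $\omega_1^{x,t}>\xi$. Then $y\in\Delta^1_1(x,t)$, again by Theorem \ref{facts}(5).
\end{proof}

\section{Applications}

We work under the following hypothesis, where $\mathfrak c$ is the cardinality of the continuum.
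\begin{itemize}
\item[$(\dagger)$] $\om$ has a good well-ordering (Definition \ref{good}) of order type $\mathfrak c$.
\end{itemize}
By Lemma \ref{orders}(2) the Main Theorem applies to this ordering. At every stage fewer than $\mathfrak c$ choices have been made. We always take $m=1$ and a $\Pi^1_1$ set $U$. Note that if $|Z|<\mathfrak c$, then some real $z$ satisfies $z\not\leq_h a$ for all $a\in Z$. The coding in the first two proofs is Miller's \cite{Mil}.

\begin{theorem}\label{twopoint}
Under $(\dagger)$ there is a $\Pn$ two-point set.
\end{theorem}

\begin{proof}
Fix a $\Delta^1_1$ map $p\mapsto l_p$ from $\om$ onto the set of lines that takes each value twice. For a line $l$ and a real $z$, let
\[U_{\la l,z\ra}=\{x\in l:z\leq_h x\}.\]
This set is $t$-cofinal, because $l$ projects onto one of the axes. Writing $Y=\ran E$, let $\Theta(E,p,\la l,z\ra)$ say:
\begin{enumerate}
\item $|l\cap Y|\leq1$, and $l=l_p$ if $|l_p\cap Y|\leq1$;
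\item $z\not\leq_h a$ whenever $a\in Y$, and whenever $a$ is the point where $l$ meets a line through two distinct points of $Y$.
\end{enumerate}
By (1), a line through two points of $Y$ meets $l$ at most once. The common point, if there is one, is a $\Delta^1_1$ function of $l$ and the two points. So $\Theta$ is a condition. If $|Y|<\mathfrak c$, then some line misses $Y$, and (2) concerns fewer than $\mathfrak c$ points. Hence $(*)$ holds.

Let $f$ be given by the Main Theorem. By (2), each chosen point is new and is not collinear with two earlier points. So $\ran f$ has at most two points on any line. By (1), at each of the two stages assigned to a line, that line either has two points already or receives a new one. Thus $\ran f$ is a two-point set.
\end{proof}

\begin{theorem}\label{hamel}
Under $(\dagger)$ there is a $\Pn$ Hamel basis.
\end{theorem}

\begin{proof}
The parameters range over $\R$, and we choose points of $\R^2$. Let
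\[U_{\la r,z\ra}=\{(a,b):a+b=r\land z\leq_h a\land z\leq_h b\}.\]
We check that this set is $t$-cofinal. A closed interval of length $5\cdot10^{-k}$ contains a closed interval of length $5\cdot10^{-k-1}$ on which $\lfloor10^ka\rfloor$ has a prescribed parity. The same is true of $\lfloor10^k(r-a)\rfloor$. Using nested intervals, we can prescribe the first parity for all even $k$ and the second for all odd $k$. So any given real can be made hyperarithmetic in both $a$ and $r-a$.

Let $Y$ be the set of coordinates of the points of $\ran E$, and take spans over $\mathbb Q$. Let the condition $\Theta(E,p,\la r,z\ra)$ say:
\begin{enumerate}
\item $r\notin\spn Y$, and $r=p$ if $p\notin\spn Y$;
\item $r\leq_h z$, and $z\not\leq_h v$ for all $v\in\spn(Y\cup\{r\})$.
\end{enumerate}
These spans have size less than $\mathfrak c$, so $(*)$ holds.

Let $f$ be given by the Main Theorem, and consider a stage with $f(p)=(a,b)$. We have $r\notin\spn Y$ and $a\notin\spn(Y\cup\{r\})$. Hence $a$ and $b=r-a$ are linearly independent over $\spn Y$, and $p\in\spn(Y\cup\{a,b\})$. It follows that the set $X$ of all coordinates of points of $\ran f$ is a Hamel basis.

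At each stage $r$ is hyperarithmetic in $a$ and in $b$, so $a\leq_h b$ and $b\leq_h a$. Therefore
\[a\in X\iff(\exists b\in\Delta^1_1(a,t))\,\big[(a,b)\in\ran f\lor(b,a)\in\ran f\big],\]
and $X$ is $\Pn$ by Lemma \ref{restricted}.
\end{proof}

A \emph{tower} is a family of infinite subsets of $\omega$ that is well-ordered by reverse almost inclusion. As usual, $\mathfrak p$ is the pseudo-intersection number. Schilhan \cite{Sch} obtained a coanalytic base for a P-point in $L$. We follow his idea of coding within the positive sets of an $F_\sigma$ ideal.

\begin{theorem}\label{tower}
Under $(\dagger)$ and $\mathfrak p=\mathfrak c$ there is a $\Pn$ tower which, together with the cofinite sets, generates an ultrafilter.
\end{theorem}

\begin{proof}
Split $\omega$ into consecutive intervals $J_k$ with $|J_k|=k+1$. Call $x\subset\omega$ \emph{fat} if the numbers $|x\cap J_k|$ are unbounded. Let
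\[U_w=\{x\subset w:x\text{ is fat and }w\setminus x\text{ is infinite}\}.\]
If $w$ is fat, then $U_w$ is cofinal in the Turing degrees. Indeed, choose $k_0<k_1<\cdots$ with $|w\cap J_{k_j}|\geq2j+3$. Given $y\in2^\omega$, let $x$ consist of $2j+1+y(j)$ points of $w\cap J_{k_j}$ for each $j$. Then $x\in U_w$, and $x$ computes $y$.

For $p\subset\omega$, let $\Theta(E,p,w)$ say that $w$ is fat, that $w\subset^*y$ for all $y\in\ran E$, and that $w\subset p$ or $w\cap p=\emptyset$.

To verify $(*)$, suppose that $g:\pred(p)\to\mathcal P(\omega)$ obeys $(\Theta,U)$. Then $Y=\ran g\cup\{\omega\}$ is a $\subset^*$-chain of fewer than $\mathfrak p$ fat sets. For $y\in Y$ and $j\in\omega$, let
\[D_{y,j}=\{d\subset y:|d|\geq j\land\exists k\,(d\subset J_k)\}.\]
These are fewer than $\mathfrak p$ subsets of the countable set $[\omega]^{<\omega}$, and any finitely many of them have infinite intersection. Let $D$ be an infinite pseudo-intersection of them. Then $v=\bigcup D$ is fat and is almost contained in every $y\in Y$. One of $v\cap p$ and $v\setminus p$ is fat, and it serves as $w$.

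The function $f$ given by the Main Theorem is strictly $\subset^*$-decreasing. For every $p$, the set $f(p)$ is contained in $p$ or disjoint from it. So $\ran f$ is as required.
\end{proof}

\subsection{Inner models and forcing axioms}

We use the following known results.
\begin{enumerate}
\item[(A)] In $M_k$ the reals have a $\Sigma^1_{k+2}$-good well-ordering of type $\omega_1$ \cite{Steel}. For $k\geq1$ the model satisfies $\boldsymbol\Pi^1_k$ determinacy \cite{MS}. Hence, for every $k$, its $\boldsymbol\Sigma^1_{k+1}$ sets have the Baire property. For even $k$ the class $\Pi^1_{k+1}(t)$ has uniformization there \cite[Chapter 6]{Mos}.
\item[(B)] Under BPFA there are a well-ordering $\prec$ of the reals of type $\omega_2$ and a set $c\subset\omega_1$ such that the relation $J=\pred(p)$ is $\Sigma_1$-definable from $c$ (Caicedo and Veli\v ckovi\'c \cite{CV}; see \cite[Section 2]{FSW} for this formulation).
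\item[(C)] Under $\mathrm{MA}_{\aleph_1}$ and $\omega_1=\omega_1^{L[r]}$, every relation on reals that is $\Sigma_1$-definable from $\omega_1$ is $\Sigma^1_3(r)$ (Caicedo and Friedman \cite{CF}; see \cite[Section 3]{FSW} for the relativization).
\end{enumerate}
Hoffelner \cite{Hof} has already shown that BPFA and $\omega_1=\omega_1^L$ imply $\Sigma^1_3$ uniformization.

\begin{proof}[Proof of Theorem \ref{models}]
In $M_{n-1}$, (A) gives $(\dagger)$ with $t$ recursive, and $\mathfrak p=\mathfrak c=\omega_1$. So Theorems \ref{twopoint}--\ref{tower} apply.

Now assume BPFA and $\omega_1=\omega_1^{L[r]}$. Then $\mathrm{MA}_{\aleph_1}$ holds and $\mathfrak p=\mathfrak c=\omega_2$. Take $\prec$ and $c$ from (B). Let $(b_\xi)_{\xi<\omega_1}$ be the least sequence of almost disjoint infinite subsets of $\omega$ in the canonical ordering of $L[r]$. It is $\Sigma_1$-definable from $r$ and $\omega_1$. By almost disjoint coding there is $d\subset\omega$ with
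\[c=\{\xi<\omega_1:d\cap b_\xi\text{ is infinite}\}.\]
Put $t=\la r,d\ra$. Then the relation $J=\pred(p)$, and hence $\prec$, is $\Sigma_1$-definable from $t$ and $\omega_1$.

Every $\Sigma^1_3(t)$ relation $P$ is also $\Sigma_1$-definable from $t$ and $\omega_1$. Indeed, by Theorem \ref{facts}(2) it holds exactly when it holds in some transitive model of the relevant fragment of ZFC that contains $\omega_1$. By Collection, the relation
\[\exists J\,\big[J=\pred(p)\land(\forall q\in J)\,P(q,a)\big]\]
is again $\Sigma_1$ in these parameters. By (C), both it and $\prec$ are $\Sigma^1_3(t)$. So $(\dagger)$ holds for $n=2$, and Theorems \ref{twopoint}--\ref{tower} apply.

In both cases all $\boldsymbol\Sigma^1_n$ sets have the Baire property. In case (2), where $n=2$, this is the Martin--Solovay theorem \cite[Chapter 26]{Jech}. A non-principal ultrafilter lacks the Baire property, so it is not generated by a $\boldsymbol\Sigma^1_n$ set. Suppose that $X$ is a $\boldsymbol\Sigma^1_n$ Hamel basis, and let $b\in X$. Then $\spn(X\setminus\{b\})$ is a proper $\boldsymbol\Sigma^1_n$ subgroup of $\R$ of countable index. It is non-meager, so by Pettis' theorem it is open. This is impossible.
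\end{proof}

By (A), Lemma \ref{orders} and Theorem \ref{short} with $m=n$, the original theorem also has a literal analogue at every odd level.

\begin{corollary}\label{odd}
Let $n$ be odd. In $M_{n-1}$, every $\Pn$ rule with $(n,t)$-cofinal sections has a $\Pn$ compatible set over every uncountable $\Sn$ set.
\end{corollary}

\subsection{Problems}

Consider the statement that every $\Pn$ rule with $t$-cofinal sections has a $\Pn$ compatible set over $\om$. For $n=1$ it is equivalent to $\om\subset L[t]$, and for $n=2$ it is false. For $n\geq3$ it implies that the reals have a good well-ordering of type $\omega_1$. It follows from such a well-ordering together with $\Pn$ uniformization. We do not know whether the last assumption is needed.

\begin{problem}
For $n\geq3$, does this statement imply that $\Pn$ has uniformization?
\end{problem}

Theorem \ref{large} was proved only at the first level.

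\begin{problem}
For even $n$, which notions of largeness can replace $t$-cofinality in Theorem \ref{all}(2) in the model $M_{n-1}$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{CF} A. E. Caicedo and S.-D. Friedman, BPFA and projective well-orderings of the reals, \emph{J. Symbolic Logic} 76 (2011), 1126--1136.

\bibitem{CV} A. E. Caicedo and B. Veli\v ckovi\'c, The bounded proper forcing axiom and well orderings of the reals, \emph{Math. Res. Lett.} 13 (2006), 393--408.

\bibitem{CY} C. T. Chong and L. Yu, A $\Pi^1_1$-uniformization principle for reals, \emph{Trans. Amer. Math. Soc.} 361 (2009), 4233--4245.

\bibitem{EKM} P. Erd\H os, K. Kunen and R. D. Mauldin, Some additive properties of sets of real numbers, \emph{Fund. Math.} 113 (1981), 187--199.

\bibitem{FKLM} V. Fischer, Y. Khomskii, Y. Li and J. Millhouse, Functional projection and complexity reduction, arXiv:2610.17455.

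\bibitem{FSW} V. Fischer, D. Schrittesser and T. Weinert, Definable MAD families and forcing axioms, arXiv:1912.12815.

\bibitem{Hof} S. Hoffelner, Forcing axioms, the uniformization and the basis property, arXiv:2001.07977.

\bibitem{Jech} T. Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{Kec} A. S. Kechris, The theory of countable analytical sets, \emph{Trans. Amer. Math. Soc.} 202 (1975), 259--297.

\bibitem{MS} D. A. Martin and J. R. Steel, A proof of projective determinacy, \emph{J. Amer. Math. Soc.} 2 (1989), 71--125.

\bibitem{Med} A. Medini, On the scope of the Effros theorem, arXiv:2107.11586.

\bibitem{Mil} A. W. Miller, Infinite combinatorics and definability, \emph{Ann. Pure Appl. Logic} 41 (1989), 179--203.

\bibitem{Mos} Y. N. Moschovakis, \emph{Descriptive Set Theory}, second edition, Amer. Math. Soc., 2009.

\bibitem{Ric} L. Richter, Co-analytic counterexamples to Marstrand's projection theorem, arXiv:2301.06684.

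\bibitem{Sacks} G. E. Sacks, \emph{Higher Recursion Theory}, Springer, 1990.

\bibitem{Sch} J. Schilhan, Coanalytic ultrafilter bases, arXiv:1912.09138.

\bibitem{Steel} J. R. Steel, Projectively well-ordered inner models, \emph{Ann. Pure Appl. Logic} 74 (1995), 77--104.

\bibitem{Tor} A. T\"ornquist, $\Sigma^1_2$ and $\Pi^1_1$ mad families, \emph{J. Symbolic Logic} 78 (2013), 1181--1182.

\bibitem{Vid} Z. Vidny\'anszky, Transfinite inductions producing coanalytic sets, \emph{Fund. Math.} 224 (2014), 155--174; arXiv:1209.4267.

\bibitem{Wang} Y. Wang, Coanalytic closures and bases of prescribed Hausdorff dimension, arXiv:2610.09707.

\end{thebibliography}

\end{document}
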